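# Explicit Sasakian Metrics of Positive Ricci Curvature on Homotopy Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract:** Boyer, Galicki and Nakamaye proved that every odd dimensional homotopy sphere of dimension at least five which bounds a parallelizable manifold admits Sasakian metrics of positive Ricci curvature. The known proofs depend on solving a complex Monge–Ampère equation. We give a proof in which no differential equation is solved. The metrics are written down by Kähler reduction of a potential of Taub-NUT type, and their Ricci curvature is estimated by calculus.

## 0. Introduction

Which curvature properties of the round sphere survive a change of smooth structure? This question has accompanied exotic spheres since Milnor found them [Mil]. For Ricci curvature, early examples came from direct constructions such as those of Cheeger [Ch] and of Hernández-Andrade [Her], who treated a class of Brieskorn manifolds. Wraith [Wr] later showed by surgery that every homotopy sphere bounding a parallelizable manifold has a metric of positive Ricci curvature.

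In odd dimensions these spheres are links of Brieskorn singularities [Br], and so they also carry Sasakian structures [Tak]. The main theorem of Boyer, Galicki and Nakamaye [BGN] says that the two kinds of geometry can be had together.

**Theorem A** [BGN]: *Let $n\geq 3$. Every homotopy sphere $\Sigma^{2n-1}$ that bounds a parallelizable manifold admits Sasakian metrics of positive Ricci curvature.*

The proof in [BGN] has two steps. First, the quotient of the link by its circle action is shown to be a Fano orbifold. Second, the metric is obtained from El Kacimi-Alaoui's transverse version [ElK] of Yau's solution of the Calabi conjecture [Y]. The first step was reduced to a few lines by Boyer, Galicki and Kollár [BGK], using the residue form. Theorem A also follows from the existence of Sasaki–Einstein metrics on these spheres, proved in full by Liu, Sano and Tasin [LST]. In all of these arguments the metric comes from an existence theorem for a complex Monge–Ampère equation, and that is where the depth lies.

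The aim of this note is to remove that theorem from the proof. We show directly:

**Theorem B:** *Let $a_0,a_1\geq 2$ and $N\geq 3$ be integers. Then the link of*
$$z_0^{a_0}+z_1^{a_1}+w_1^2+\cdots+w_N^2=0$$
*admits $O(N)$-invariant Sasakian metrics of positive Ricci curvature.*

The metrics are explicit, up to two equations in one real unknown and the choice of one large and one small constant. The proof uses no elliptic theory, no orbifolds and no algebraic geometry. Apart from the standard formulas for the Ricci tensor of a Sasakian metric, we quote only the classical topology that leads from Theorem B to Theorem A.

The idea is to keep the flat metric in the variables $z$ and to change the metric in the variables $w$ so that the $O(N)$-orbits become thin, in the spirit of Cheeger's deformation [Ch]. We then take a Kähler quotient at a very high level. The Ricci potential turns out to be a sum of plurisubharmonic terms and one error term. The error could do harm only near $w=0$, and a single normalization makes it negligible there.

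Several ingredients are borrowed. The potential of Section 3 is an $O(N)$-invariant variant of LeBrun's potential for the Taub-NUT metric on $\mathbb C^2$ [LeB]. Placing a model metric of this kind at the critical points of a collapsing fibration is familiar from gluing constructions of Calabi–Yau metrics [GW, HSVZ, Li], although we need no gluing. Formulas for the potential and the Ricci form of a Kähler quotient are known [BiG, BuG], and Section 2 proves the version we use.

## 1. Exotic Spheres as Brieskorn Links

For integers $a_j\geq 2$, let $L(a_0,\dots,a_n)$ be the intersection of the hypersurface $\sum z_j^{a_j}=0$ with the unit sphere in $\mathbb C^{n+1}$. Let $bP_{2n}$ be the group of oriented diffeomorphism classes of homotopy $(2n-1)$-spheres that bound parallelizable manifolds. The following is due to Kervaire and Milnor, Smale, and Brieskorn.

**Theorem 1.1** [KeMi, Sm, Br]: *The group $bP_6$ is trivial. For $m\geq 2$:*

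1. *Every element of $bP_{4m}$ is represented by a $(4m-1)$-dimensional link $L(6j-1,3,2,\dots,2)$ with $j\geq 1$.*
2. *The group $bP_{4m+2}$ has at most two elements, and is generated by the $(4m+1)$-dimensional link $L(3,2,\dots,2)$.*

**Proof of Theorem A from Theorem B:** The round metric on a standard sphere is Sasakian and has positive Ricci curvature. Every other element of $bP_{2n}$ has $n\geq 4$ and is one of the links in Theorem 1.1. These links have the form required by Theorem B, with $N=n-1\geq 3$. ∎

## 2. Sasakian Geometry on the Level Sets of a Moment Map

Recall that $(M^{2n-1},g)$ is *Sasakian* if the cone metric $dr^2+r^2g$ is Kähler. The Kähler form of the cone is then $\frac i2\partial\bar\partial r^2$, and the transverse Kähler metric $g^T$ has Kähler form $i\partial\bar\partial\log r$. If $\xi$ is the Reeb field and $\eta$ the contact form, then [BG, Sp]
$$\operatorname{Ric}(\xi,\cdot)=2(n-1)\eta,\qquad \operatorname{Ric}=\operatorname{Ric}^T-2g^T\ \text{ on }\ker\eta. \tag{2.1}$$

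For a real function $F$ we write $\mathcal LF$ for its Levi form $v\mapsto\partial\bar\partial F(v,\bar v)$ on $(1,0)$-vectors. Likewise $|\partial F|^2$ is the form $v\mapsto|\partial F(v)|^2$. Inequalities between such forms are meant vector by vector.

Let $f$ be a weighted homogeneous polynomial on $\mathbb C^{n+1}$ with an isolated singularity, positive weights $c_j$ and degree $d$. Put
$$X=f^{-1}(0)\setminus\{0\},\qquad I=\sum c_j-d.$$
The vector field $Z=\sum c_jx_j\partial/\partial x_j$ generates the action $\delta_\theta(x)=(e^{c_j\theta}x_j)$ of $\theta\in\mathbb C$. Call a real function $F$ *invariant* if it is unchanged by $\delta_\theta$ for imaginary $\theta$. For such a function write $\dot F=ZF=\bar ZF$.

Let $K$ be a smooth, invariant, strictly plurisubharmonic function on $\mathbb C^{n+1}$ whose moment map $\nu=\dot K$ tends to infinity at infinity. Fix $\Lambda>0$ and put
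$$M=X\cap\{\nu=\Lambda\}.$$
We have $\nu(0)=0$, and $\dot\nu=\mathcal LK(Z)>0$ away from the origin. So each orbit of the real flow in $X$ crosses $M$ once, transversally, and $M$ is diffeomorphic to the link of $f$.

Call a $(1,0)$-vector *horizontal* if it is tangent to $X$ at a point of $M$ and is annihilated by $\partial\nu$. The last condition means that it is $\mathcal LK$-orthogonal to $Z$. Finally, define on $X$
$$h=\log\dot\nu-\log\det(K_{j\bar k})-\log|df|_K^2, \tag{2.2}$$
where $|\cdot|_K$ is the norm given by $\mathcal LK$.

**Proposition 2.3:** *Suppose that*
$$\mathcal Lh+(I-\dot h)\,\frac{\mathcal L\nu}{\dot\nu}$$
*is positive on nonzero horizontal vectors. Then the link of $f$ admits Sasakian metrics of positive Ricci curvature.*

**Proof:** Define $\tau:X\to\mathbb R$ by requiring that $\pi(x)=\delta_{-\tau(x)/2}(x)$ lie in $M$. Along $M$ we have $\partial\tau=\partial\nu/\dot\nu$, which vanishes on horizontal vectors. On such vectors the chain rule therefore gives
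$$\mathcal L(F\circ\pi)=\mathcal LF-\dot F\,\mathcal L\tau \tag{2.4}$$
for every invariant $F$. Taking $F=\nu$ shows that $\mathcal L\tau=\mathcal L\nu/\dot\nu$. Taking $F=K$ shows that the function
$$\phi=K\circ\pi+\Lambda\tau$$
satisfies $\mathcal L\phi=\mathcal LK$ on horizontal vectors.

Now $\phi\circ\delta_\theta=\phi+2\Lambda\operatorname{Re}\theta$. Hence $\mathcal L\phi$ is preserved by the action, has $Z$ in its kernel, and is positive in the transverse directions. So for every $\epsilon>0$ the function $r^2=e^{\epsilon\phi}$ is the potential of a Kähler cone metric on $X$, with $r\partial_r=(Z+\bar Z)/\epsilon\Lambda$. Its base $\{\phi=0\}$ is diffeomorphic to $M$ and is Sasakian, with transverse Kähler form $\frac\epsilon2 i\partial\bar\partial\phi$.

Let $\Omega$ be the holomorphic volume form on $X$ defined by $\Omega\wedge df=dx_0\wedge\cdots\wedge dx_n$. Then $\Psi=\iota_Z\Omega$ is a transverse holomorphic volume form. The transverse Ricci form is therefore $i\partial\bar\partial H$, where $H=\log|\Psi|^2$ and the norm is that of $\mathcal L\phi$. Along $M$,
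$$|\Psi|^2=|Z|_K^2\,|\Omega|_K^2=\frac{\dot\nu}{\det(K_{j\bar k})\,|df|_K^2}=e^h.$$
Since $\delta_\theta^*\Psi=e^{I\theta}\Psi$, it follows that $H=h\circ\pi+I\tau$. By (2.4), the restriction of $\mathcal LH$ to horizontal vectors is the form in the statement. Thus $\operatorname{Ric}^T>0$.

The tensor $\operatorname{Ric}^T$ does not depend on $\epsilon$, while $g^T$ is proportional to $\epsilon$. Since the link is compact, (2.1) gives $\operatorname{Ric}>0$ for all small $\epsilon$. ∎

## 3. A Kähler Potential of Taub-NUT Type

For $w\in\mathbb C^N$ put
$$q=w_1^2+\cdots+w_N^2,\qquad \lambda_\pm=\tfrac12\Bigl(|w|^2\pm\sqrt{|w|^4-|q|^2}\Bigr).$$
Let $\mu\geq0$ be the unique solution of
$$\mu=\lambda_+e^{-\mu}-\lambda_-e^{\mu},$$
and define
$$x_\pm=\lambda_\pm e^{\mp\mu},\qquad y=x_++x_-,\qquad t=1+y,$$
$$k=y+\frac{\mu^2}2,\qquad R=\log\Bigl(\cosh\mu+y\,\frac{\sinh\mu}{\mu}\Bigr). \tag{3.1}$$
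Then $\mu=x_+-x_-$ and $y^2=\mu^2+|q|^2$. Also $|w|^2\leq ye^y$, so $y\to\infty$ at infinity.

By the implicit function theorem, $\mu$ and $y$ are real analytic functions of $\lambda_++\lambda_-$ and $\lambda_+-\lambda_-$, where the latter may take either sign. In that variable $\mu$ is odd and $y$ is even. Hence $y$ and $\mu^2$, and with them $k$ and $R$, are real analytic functions of $|w|^2$ and $|q|^2$. In particular they are smooth and $O(N)$-invariant on all of $\mathbb C^N$.

In the next lemma the dot refers to the action with all weights equal to $1$, and
$$\gamma=\mathcal Lk+\tfrac14|dq|^2.$$

**Lemma 3.2:** *The function $k$ is strictly plurisubharmonic on $\mathbb C^N$, and the following hold:*

a) $\ \dot k=y,\quad \dot y=(y+|q|^2)/t,\quad \dot R=y/t.$

b) $\ \det(k_{i\bar j})=e^{-(N-2)R}/t$ *and* $|dq|_k^2=4y$*. In particular* $\gamma\leq t\,\mathcal Lk$.

c) $\ \gamma/t^2\leq\mathcal Ly\leq2\gamma/t$ *and* $|\partial y|^2\leq\gamma$.

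d) $\ \mathcal LR\geq\mathcal Lk/(2t^2)$.

**Proof:** It is enough to work on the dense set $\lambda_+>\lambda_->0$. Indeed, $\mathcal Lk\geq0$ and the determinant formula extend by continuity. Together they give $\mathcal Lk>0$ everywhere, and the remaining statements then extend as well.

The real and imaginary parts of $w$ span at most a plane. So by $O(N)$-invariance we may assume that $w$ lies in $\Pi=\{w_3=\cdots=w_N=0\}$, and that the unitary coordinates $u_\pm=(w_1\pm iw_2)/\sqrt2$ satisfy $|u_\pm|^2=\lambda_\pm$. On $\Pi$ we have $q=2u_+u_-$, and the functions
$$\rho=\log|q|,\qquad s=\log|u_+/u_-|$$
are pluriharmonic. With $\sigma=s-\mu$ we have $x_\pm=\frac12|q|e^{\pm\sigma}$, so $\sigma>0$ and
$$\mu=|q|\sinh\sigma,\qquad y=|q|\cosh\sigma,\qquad R=\log\sinh s-\log\sinh\sigma.$$
Differentiating gives
$$t\,d\mu=\mu\,d\rho+y\,ds,\qquad t\,dy=(y+|q|^2)\,d\rho+\mu\,ds,\qquad dk=y\,d\rho+\mu\,ds. \tag{3.3}$$
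The dot is $\partial/\partial\rho$, and $R=\rho+\log\sinh s-\log\mu$. This proves a).

*Directions tangent to $\Pi$.* The Levi form of a function of $(\rho,s)$ is its real Hessian evaluated on $(\partial\rho,\partial s)$. By (3.3) the Hessian of $k$ is
$$\frac1t\begin{pmatrix}y+|q|^2&\mu\\ \mu&y\end{pmatrix},$$
with determinant $|q|^2/t$. Since $\partial\rho\wedge\partial s=-du_+\wedge du_-/q$, the determinant of $\mathcal Lk$ in the coordinates $u_\pm$ is $1/t$. Completing the square in two ways, we get
$$\mathcal Lk=\frac ty|\partial\mu|^2+\frac{|dq|^2}{4y}=\frac{|\partial y|^2}{\dot y}+\frac{|q|^2}{y+|q|^2}|\partial s|^2. \tag{3.4}$$
We shall use twice the identity
$$\frac{|U|^2}a+\frac{|V|^2}b=\frac{|U+V|^2}{a+b}+\frac{ab}{a+b}\Bigl|\frac Ua-\frac Vb\Bigr|^2. \tag{3.5}$$

For c), put $e_\pm=|\partial x_\pm|^2/x_\pm$. By (3.5) and (3.4),
$$e_++e_-=\frac{|\partial\mu|^2+\frac14|dq|^2}y=\frac\gamma t.$$
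The functions $\log x_\pm\pm\mu$ are pluriharmonic, so $\mathcal Lx_\pm=e_\pm\mp x_\pm\mathcal L\mu$. Subtracting and adding these two equations gives
$$t\,\mathcal L\mu=e_+-e_-,\qquad t\,\mathcal Ly=(t-\mu)e_++(t+\mu)e_-.$$
The bounds on $\mathcal Ly$ follow from $1\leq t\pm\mu\leq2t$. By Cauchy–Schwarz, $|\partial y|^2\leq y(e_++e_-)\leq\gamma$.

For d), put $T=\tanh\sigma=\mu/y$ and $A=\sinh\sigma\cosh\sigma=\mu y/|q|^2$. Then
$$\mu+T=tT,\qquad \frac{\mu}{\mu+A}=\frac{|q|^2}{y+|q|^2}. \tag{3.6}$$
The functions $\log\mu$ and $\log\sinh\sigma$ differ by $\rho$, so they have the same Levi form, say $-Q$. Thus
$$\mathcal L\mu=\frac{|\partial\mu|^2}\mu-\mu Q,\qquad \mathcal L\sigma=\frac{|\partial\sigma|^2}A-TQ.$$
The sum of these is $\mathcal Ls=0$. Since $\partial\mu/\mu-\partial\sigma/A=\partial y/y$, identity (3.5) yields
$$(\mu+T)\,Q=\frac{|\partial s|^2}{\mu+A}+\frac{\mu A}{\mu+A}\,\frac{|\partial y|^2}{y^2}.$$
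Now $\mathcal LR=Q-|\partial s|^2/\sinh^2s$, so by (3.6)
$$\mathcal LR=\frac{|\partial y|^2}{t^2\dot y}+\Bigl(\frac1{(\mu+A)(\mu+T)}-\frac1{\sinh^2s}\Bigr)|\partial s|^2. \tag{3.7}$$
All Taylor coefficients of $\sinh^2(\sigma+\mu)$ in $\mu$ are positive. Keeping the first three, and using $\sinh^2\sigma=AT$, $\cosh2\sigma\geq1+T^2$ and $A=T+AT^2$, we find
$$\sinh^2s\geq AT+2A\mu+(1+T^2)\mu^2=(\mu+A)(\mu+T+\mu T^2).$$
As $T<1$, the coefficient of $|\partial s|^2$ in (3.7) is therefore at least
$$\frac{\mu T^2}{2(\mu+A)(\mu+T)^2}=\frac1{2t^2}\cdot\frac{|q|^2}{y+|q|^2}.$$
Comparison with (3.4) proves d) on vectors tangent to $\Pi$.

*Directions normal to $\Pi$.* Let $F$ be a smooth function of $|w|^2=|q|\cosh s$ and $|q|^2$. Along $\Pi$ the forms $dq$ and $\partial F$ vanish on normal vectors, and $\mathcal LF$ has no mixed terms. Its normal block is the Euclidean form multiplied by
$$\frac{\partial F}{\partial|w|^2}=\frac{F_s}{|q|\sinh s}.$$

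For $F=k$ this factor is $\mu/(|q|\sinh s)=e^{-R}$. Together with (3.4), this proves $\mathcal Lk>0$ and b).

For $F=y$ we have $y_s=k_s/t$. So $\mathcal Ly=\gamma/t$ on normal vectors, which completes c).

For $F=R$, the tangential case of d) gives $R_{ss}\geq k_{ss}/(2t^2)$. Integrate this in $s$ with $\rho$ fixed, starting from $s=0$, where $R_s=k_s=0$ by symmetry. Since $k_{ss}>0$ and $t$ increases with $s$, we get $R_s\geq k_s/(2t^2)$. This completes d). ∎

**Remark 3.8:** For $N=2$ the metric $\gamma$ has potential $x_++x_-+\frac12(x_+^2+x_-^2)$, which is the Taub-NUT potential of [LeB]. In general b) shows that the Ricci form of $\gamma$ is $(N-2)\,i\partial\bar\partial R$. By d) it is positive when $N\geq3$.

## 4. Positive Ricci Curvature on the Links

In this section we prove Theorem B. Give $w_1,\dots,w_N$ weight $1$ and give $z_j$ weight $c_j=2/a_j$. Put $c=\min(c_0,c_1)$.

On the compact set
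$$Y=\bigl\{z\in\mathbb C^2:\ c_0|z_0|^2+c_1|z_1|^2=1,\ \ z_0^{a_0}+z_1^{a_1}=0\bigr\}$$
the moduli $|z_0|$ and $|z_1|$ are constant and nonzero. So we can choose $\kappa>0$ such that the polynomial $p=\kappa(z_0^{a_0}+z_1^{a_1})$ satisfies
$$|\nabla p|^2:=|\partial p/\partial z_0|^2+|\partial p/\partial z_1|^2=1\quad\text{on }Y. \tag{4.1}$$
This is the normalization mentioned in the Introduction.

For a large number $\ell$, let $p_\ell(z)=\ell\,p(z/\ell)$. We apply Section 2 to
$$f=q(w)-2p_\ell(z),\qquad K=k(w)+|z|^2,\qquad \Lambda=\ell^2. \tag{4.2}$$
A diagonal linear map turns $f$ into the polynomial of Theorem B, so the two links are diffeomorphic. All the data are $O(N)$-invariant. Here
$$I=N-2+c_0+c_1,\qquad \nu=y+\sum c_j|z_j|^2,\qquad \dot\nu=\dot y+P,\quad\text{where }P=\sum c_j^2|z_j|^2.$$
By Lemma 3.2c) the form
$$B=\frac{\mathcal L\nu}{\dot\nu}=\frac{\mathcal Ly+\sum c_j|dz_j|^2}{\dot y+P}$$
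is positive definite.

On $X$ we have $q=2p_\ell$. So Lemma 3.2a) and b) turn (2.2) into
$$h=(N-2)R+\log(1+P)+E-\log4,\qquad E=\log\frac{y+\alpha}{y+\beta}, \tag{4.3}$$
where
$$\alpha=1+\frac{4|p_\ell|^2-1}{1+P},\qquad \beta=|\nabla p_\ell|^2$$
are nonnegative functions of $z$ alone.

The function $\log(1+P)$ is plurisubharmonic, and $\dot P/(1+P)\leq\max(c_0,c_1)$. Also $\dot R\leq1$, $\mathcal LR\geq0$ and $N\geq3$. Hence, on horizontal vectors,
$$\mathcal Lh+(I-\dot h)B\ \geq\ \mathcal LR+cB+\bigl(\mathcal LE-\dot E\,B\bigr). \tag{4.4}$$
By Proposition 2.3, Theorem B now follows from the next lemma, on taking $\ell$ large.

**Lemma 4.5:** *As $\ell\to\infty$, uniformly on all horizontal vectors along $M$,*
$$|\mathcal LE|+|\dot E|\,B\leq o(1)\,(\mathcal LR+B).$$

**Proof:** The letter $C$ denotes constants independent of $\ell$. Call a point of $M$ *inner* if $t\leq\ell^{3/4}$, and *outer* otherwise. We first bound $\alpha$ and $\beta$, then derive one estimate valid on all of $M$, and finally apply it in the two cases.

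On $M$ the point $z/\ell$ stays in a fixed compact set. Hence
$$1+P\leq C\ell^2,\qquad |p_\ell|\leq C|z|,\qquad |\nabla^jp_\ell|\leq C\ell^{1-j}\quad(j=1,2,3),$$
where $\nabla^j$ denotes the derivatives of order $j$ in $z$. It follows that
$$|\nabla^j\alpha|+|\nabla^j\beta|\leq C(1+P)^{-j/2}\qquad(j=0,1,2).$$
Since $|q|\leq y$, we have $\dot y\leq y$ and $\dot y\leq1+|q|\leq1+C|z|$. The second bound gives $\dot\nu\leq C(1+P)$, and so
$$|dz|^2\leq C(1+P)B\leq C\ell^2B. \tag{4.6}$$
Consequently $\alpha,\beta,\dot\alpha,\dot\beta$ are bounded, and
$$|\partial\alpha|^2+|\partial\beta|^2+|\mathcal L\alpha|+|\mathcal L\beta|\leq CB. \tag{4.7}$$

At inner points, for $\ell$ large,
$$P\geq\frac{\ell^2}C,\qquad |p(z/\ell)|=\frac{|q|}{2\ell}\leq\ell^{-1/4},\qquad \sum c_j|z_j/\ell|^2=1-\frac y{\ell^2}.$$
So $z/\ell$ approaches $Y$ uniformly. By (4.1) and the definition of $\alpha$,
$$\alpha\to1\quad\text{and}\quad\beta\to1\quad\text{uniformly at inner points.} \tag{4.8}$$
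In particular, for large $\ell$, both $y+\alpha$ and $y+\beta$ are at least $t/2$ on all of $M$.

Regard $E$ as a function of $y$ and $z$. Then
$$\mathcal LE=E_y\,\mathcal Ly+E_{yy}|\partial y|^2+2\operatorname{Re}\bigl(\overline{\partial y}\;\partial_zE_y\bigr)+\mathcal L_zE.$$
The bounds above give
$$|E_y|\leq\frac{C|\alpha-\beta|}{t^2},\qquad |E_{yy}|\leq\frac{C|\alpha-\beta|}{t^3},\qquad |\partial_zE_y|\leq\frac{C\sqrt B}{t^2},\qquad |\mathcal L_zE|\leq\frac{CB}t,\qquad |\dot E|\leq\frac Ct.$$
Put $G=\gamma/t^3$. By Lemma 3.2c),
$$|\mathcal LE|+|\dot E|\,B\leq C\Bigl(|\alpha-\beta|\,G+\sqrt{G\cdot B/t}+B/t\Bigr). \tag{4.9}$$
By Lemma 3.2b) and d), we always have $G\leq\mathcal Lk/t^2\leq2\,\mathcal LR$.

*Case 1: inner points.* Consider the two covectors $dp_\ell$ and $P^{-1/2}\sum c_j\bar z_j\,dz_j$ on $\mathbb C^2$. Their norms are $\sqrt\beta$ and $1$. By Euler's formula their inner product is $2p_\ell/\sqrt P=q/\sqrt P$, which tends to zero. So they form a nearly orthonormal basis.

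On a horizontal vector these covectors take the values $\frac12dq$ and $-\partial y/\sqrt P$. Hence $|dz|^2\leq C\gamma$. Since $\mathcal Ly\leq2\gamma$ and $\dot\nu\geq\ell^2/C$, we obtain $B\leq C\gamma/\ell^2$. That is,
$$B/t\leq Ct^2\ell^{-2}G\leq C\ell^{-1/2}G.$$
Together with (4.8), this shows that the right side of (4.9) is $o(1)\,G$, and hence $o(1)\,\mathcal LR$.

*Case 2: outer points.* Here $B/t\leq\ell^{-3/4}B$. On vectors tangent to $X$ we have $|dq|^2=4|dp_\ell|^2\leq C|dz|^2$. So Lemma 3.2d) and (4.6) give
$$G=\frac{\mathcal Lk}{t^3}+\frac{|dq|^2}{4t^3}\leq\frac{2\,\mathcal LR}t+\frac{C\ell^2B}{t^3}\leq C\ell^{-1/4}(\mathcal LR+B).$$
Since $\alpha-\beta$ is bounded, the right side of (4.9) is at most $C\ell^{-1/4}(\mathcal LR+B)$.

This proves the lemma, and with it Theorems B and A. ∎

**Remark 4.10:** The metrics obtained are the bases of the Kähler cones with potential
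$$r^2=\exp\bigl(\epsilon\,(K\circ\pi+\ell^2\tau)\bigr),$$
where $K$ is given by (3.1) and (4.2), $\ell$ is large, and $\epsilon$ is then chosen small. The hypothesis $N\geq3$ is used only to provide the term $\mathcal LR$ in (4.4). The restriction to two variables $z_0,z_1$ is used only in (4.1) and in Case 1. Brieskorn's list in Theorem 1.1 fits both restrictions.
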